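\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\en}{end}
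\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[Semi-Invariants for Tame Algebras]{Quadratic Degree Bounds for Semi-Invariants of Tame Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a tame algebra over an algebraically closed field of any characteristic. We prove that the ring of semi-invariants of every irreducible component of a variety of $d$-dimensional $A$-modules has generators and relations in degree $O(d^2)$. Carroll and Weyman had obtained such bounds for acyclic gentle algebras. For a connected wild acyclic quiver with $n\geq 3$ vertices we show that generators of degree of order at least $d^n$ are needed. It follows that a strongly simply connected algebra is tame if and only if its semi-invariants are generated in quadratic degree. The main step is a linear bound for the normal vector of a hyperplane spanned by the dimension vectors of orthogonal bricks.
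\end{abstract}
\maketitle

\section{Introduction}
How much of the representation type of an algebra is visible in its semi-invariants? Skowro\'nski and Weyman \cite{SW} showed that an acyclic quiver is Dynkin or Euclidean exactly when all its rings of semi-invariants are complete intersections. This criterion does not survive the introduction of relations, as Kra\'skiewicz and Weyman \cite{KW} found for certain gentle algebras. Carroll and Weyman \cite{CW} then presented the rings of semi-invariants of all acyclic gentle algebras, and bounded the degrees of the generators and relations by quadratic functions of the dimension vector. Their proof, like the computations for canonical algebras in \cite{DL}, depends on an explicit knowledge of the representation spaces. For arbitrary acyclic quivers, the degree bounds of Derksen and Makam \cite{DM} have an exponent that grows with the number of vertices.

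We show that the quadratic bound is a consequence of tameness alone. Let $k$ be an algebraically closed field, and write $|x|=\sum_i|x_i|$ for a vector $x$.

\begin{theorem}\label{thm:main}
Let $A=kQ/I$ be a tame finite-dimensional algebra. There is a constant $K$, depending only on $\dim A$, with the following property. If $\cC$ is an irreducible component of $\Rep_A(\beta)$ and $d=|\beta|$, then $k[\cC]^{\SL(\beta)}$ is generated by semi-invariants of weights $\theta$ with
\[
|\theta|\leq Kd,
\]
and it has a presentation whose generators and relations occur in degree at most
\[
Kd^2 .
\]
\end{theorem}

The quiver may have oriented cycles, and nothing is assumed about $\cC$. The exponent $2$ is attained by the Kronecker quiver. We make no attempt to optimize $K$, so the constants of \cite{CW} remain better for gentle algebras. Wild quivers behave differently.

\begin{theorem}\label{thm:wild}
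Let $Q$ be a connected wild acyclic quiver with $n\geq 3$ vertices, and let $A$ be the endomorphism algebra of a basic preprojective tilting $kQ$-module, for instance $A=kQ$. There is $\kappa>0$ such that, for infinitely many $\beta$, the ring of semi-invariants of some component of $\Rep_A(\beta)$ is not generated in degree less than $\kappa|\beta|^n$.
\end{theorem}

\begin{corollary}\label{cor:char}
Let $A$ be strongly simply connected, or the path algebra of a connected acyclic quiver with at least three vertices. Then $A$ is tame if and only if the rings of semi-invariants of all components of all $\Rep_A(\beta)$ are generated in degree $O(|\beta|^2)$.
\end{corollary}

Some hypothesis on $A$ is needed here, since a wild local algebra has only constant semi-invariants. The passage from wild quivers to strongly simply connected algebras follows Chindris \cite{Ch}, who used it for moduli spaces.

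The central point is Theorem \ref{thm:normal}. An extremal weight is the normal vector to $n-1$ dimension vectors of stable modules, where $n$ is the number of vertices. Cramer's rule bounds it by $O(d^{n-1})$, and for wild quivers this is the correct order. Over a tame algebra we obtain $O(d)$, using no classification of modules.

Section \ref{sec:prelim} collects the results that we quote. In section \ref{sec:bricks} we count parameters to show that orthogonal bricks satisfy certain bilinear relations up to bounded error. Section \ref{sec:cone} turns these relations into the linear bound on weights. In section \ref{sec:functions} we determine the weight spaces. The answer is modelled on the Euclidean case \cite{SW} and on the moduli spaces found in \cite{CC,CCKW}. Section \ref{sec:presentation} gives generators and relations, and section \ref{sec:bounds} contains the proofs of the statements above.

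\section{Preliminaries}\label{sec:prelim}
Let $A=kQ/I$ with $I$ admissible and $Q_0=\{1,\dotsc,n\}$. Modules are finite-dimensional. We write $L_i,P_i,I_i$ for the simple, indecomposable projective and indecomposable injective modules, $\tau$ for the Auslander--Reiten translation, and $\hom,\ext,\en$ for the dimensions of $\Hom,\Ext,\End$. A \emph{brick} is a module $S$ with $\End(S)=k$. Two bricks are \emph{orthogonal} if there is no nonzero map between them in either direction.

Until section \ref{sec:bounds} the algebra $A$ is \emph{tame}: in each dimension, all but finitely many indecomposables lie in finitely many families parametrized by the affine line. This includes finite type, and it passes to quotient algebras and to $A^{\mathrm{op}}$. The constants implied by $O(\cdot)$ depend only on an upper bound for $\dim A$, and \emph{bounded} means $O(1)$.

\subsection{Representation Spaces}
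The group $\GL(\beta)$ acts on the variety $\Rep_A(\beta)$ of modules of dimension vector $\beta$. We use de la Pe\~na's bound on the number of parameters \cite{dlP} in the following form.

\begin{lemma}\label{lem:par}
Let $T\to\Rep_A(\beta)$ be a morphism of varieties. If the preimage of every orbit has dimension at most $f$, then $\dim T\leq f+|\beta|$.
\end{lemma}
\begin{proof}
A module of dimension vector $\beta$ has at most $|\beta|$ indecomposable summands. Hence some morphism $Y\to \Rep_A(\beta)$ with $\dim Y\leq|\beta|$ meets every orbit. The pairs in $T\times Y$ which give isomorphic modules form a constructible set. It maps onto $T$, and its fibres over $Y$ have dimension at most $f$.
\end{proof}

A \emph{weight} is a vector $\theta\in\Z^n$, and $\theta(M)=\theta\cdot\dv M$. Following King \cite{Ki}, $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(U)\leq0$ for all submodules $U$. These modules form an abelian length category. Its simple objects are called \emph{$\theta$-stable}; they are pairwise orthogonal bricks.

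\subsection{Presentations}\label{sub:pres}
Identify $[P_i]$ with the $i$-th unit vector, and write $\theta=[P^+]-[P^-]$ where $P^+$ and $P^-$ are projectives with no common summand. The group $\Aut(P^-)\times\Aut(P^+)$ acts on $H_\theta=\Hom(P^-,P^+)$. An element $X\in H_\theta$ and a module $M$ give a linear map
\[
X_M\colon\Hom(P^+,M)\to\Hom(P^-,M),
\]
whose kernel is $\Hom(\coker X,M)$. If $X$ is the minimal presentation of $S$, the cokernel of $X_M$ is dual to $\Hom(M,\tau S)$. Put $E(X,Y)=\coker X_{\coker Y}$. Then $E(X,X)$ is the normal space to the orbit of $X$; see \cite{DF,Pl}. Let $e(\theta,\eta)$ be the minimum of $\dim E$ on $H_\theta\times H_\eta$. Call $\theta$ \emph{indecomposable} if a general element of $H_\theta$ is so. We quote two results.

\begin{itemize}
\item[(P1)] (\cite[Theorem 4.4]{DF}, \cite[Theorem 2.7]{Pl}.) Every weight is uniquely a sum of indecomposable weights $\theta_1,\dotsc,\theta_s$ with $e(\theta_i,\theta_j)=0$ for $i\neq j$. A general element of $H_\theta$ is isomorphic to a direct sum of elements of the $H_{\theta_i}$. We write $\theta=\theta_1\oplus\dots\oplus\theta_s$ for this \emph{canonical decomposition}.
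\item[(P2)] (\cite[Theorem 3.2]{GLS}, \cite[Theorem 3.8]{PY}, based on \cite{CB}.) Let $A$ be tame and $a$ an indecomposable weight. Then $e(a,a)=0$. Either $H_a$ has a dense orbit, or it has an invariant dense open subset $\cU_a$ such that each $X\in\cU_a$ is the minimal presentation of a brick $S_X$ with $\tau S_X\cong S_X$.
\end{itemize}

In the second case of (P2) we call $a$ a \emph{band weight}, and we shrink $\cU_a$ so that $\dv S_X$ is constant. The summands in (P1) lie in a common orthant, so $|\theta|=\sum|\theta_i|$. By (P2), the canonical decomposition of $N\theta$ consists of $N$ copies of that of $\theta$.

\subsection{Semi-Invariants}
Let $\cC$ be an irreducible component of $\Rep_A(\beta)$, with its reduced structure, and let $d=|\beta|$. After passing to a quotient of $A$ we assume that all $\beta_i>0$. Then
\[
R=k[\cC]^{\SL(\beta)}=\bigoplus_\theta R_\theta ,
\]
where $f\in R_\theta$ if $f(gM)=\prod_i\det(g_i)^{-\theta_i}f(M)$. A function has \emph{degree at most $D$} if it is the restriction of a polynomial of degree at most $D$ in the matrix entries. The degree of a relation is the largest degree of its monomials, where the degrees of the generators are added.

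If $\theta\cdot\beta=0$ and $X\in H_\theta$, then $c^X(M)=\det X_M$ defines an element of $R_\theta$. Let $D_\theta$ be the span of these functions; put $D_\theta=0$ if $\theta\cdot\beta\neq0$.

\begin{lemma}\label{lem:det}\
\begin{itemize}
\item[a.] If $f\in R_\theta$, then $f^q\in D_{q\theta}$, where $q=1$ in characteristic zero and $q$ is some power of $p$ in characteristic $p$.
\item[b.] A module $M\in\cC$ is $\theta$-semistable if and only if $X_M$ is bijective for general $X\in H_\theta$.
\item[c.] If $D_\theta\neq0$ and $\theta=\theta_1\oplus\dots\oplus\theta_s$, then $D_\theta=D_{\theta_1}\cdots D_{\theta_s}$.
\end{itemize}
\end{lemma}
\begin{proof}
For any quiver, the semi-invariants are spanned by the determinants attached to maps between projective modules \cite{DZ}; see also \cite{DW}. Over $A$, a general such map is the direct sum of an element of some $H_\theta$ and an isomorphism. So the semi-invariants of weight $\theta$ on $\Rep_{kQ}(\beta)$ restrict to elements of $D_\theta$. Some power $f^q$ as in (a) lifts to $\Rep_{kQ}(\beta)$ by \cite[Lemma A.1.2]{MFK}, which proves (a).

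If $X_M$ is bijective, then $X_U$ is injective for all $U\subset M$, so $M$ is semistable. Conversely, if $M$ is semistable, then by \cite{Ki} some element of some $D_{N\theta}$ with $N>0$ is nonzero at $M$. A general element of $H_{N\theta}$ is a direct sum of $N$ elements of $H_\theta$, and (b) follows. Part (c) follows from (P1), since $D_\theta$ is spanned by the $c^X$ with $X$ in any dense subset.
\end{proof}

\section{Bricks over Tame Algebras}\label{sec:bricks}
We begin with two dimension counts. The first is of a standard kind.

\begin{lemma}\label{lem:ext}
For all modules $M$ and $N$,
\[
\ext^1(M,N)\leq\hom(N,M)+2\sqrt{\en M\cdot\en N}.
\]
\end{lemma}
\begin{proof}
For $a,b>0$, consider the family of middle terms over $\Ext^1(M^b,N^a)$. The classes whose middle term is a given module $V$ all come from exact sequences $0\to N^a\to V\to M^b\to0$. Such a sequence is determined by a submodule $U\subset V$ together with isomorphisms $U\cong N^a$ and $V/U\cong M^b$. The Grassmannian of submodules has tangent space $\Hom(U,V/U)$ at $U$. Lemma \ref{lem:par} therefore gives
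\[
ab\ext^1(M,N)\leq ab\hom(N,M)+a^2\en N+b^2\en M+a\dim N+b\dim M .
\]
Divide by $ab$, and let $a,b\to\infty$ with $a^2/b^2\to\en M/\en N$.
\end{proof}

\begin{lemma}\label{lem:simple}
If $S$ is a brick and $L$ is simple, then
\[
|\hom(L,S)-\ext^1(S,L)|\leq2\quad\text{and}\quad|\hom(S,L)-\ext^1(L,S)|\leq 2 .
\]
\end{lemma}
\begin{proof}
By duality it suffices to prove the first inequality. Put $h=\hom(L,S)$ and $e=\ext^1(S,L)$. Lemma \ref{lem:ext} gives $e\leq h+2$, and we may assume $h\geq1$. The submodules $U\cong L^b$ of $S^b$ form a Grassmannian of dimension $b^2(h-1)$. Those for which $S^b/U$ is a given module $V$ are kernels of maps $S^b\to V$, and
\[
\hom(S^b,V)\leq\en(S^b)+\ext^1(S^b,L^b)=b^2(1+e).
\]
Apply Lemma \ref{lem:par} to the quotients $S^b/U$ over an affine chart. We get $b^2(h-1)\leq b^2(1+e)+b\dim S$ for all $b$, so $h\leq e+2$.
\end{proof}

Let $C$ be the Cartan matrix, whose columns are the vectors $\dv P_i$. The columns of $C^T$ are then the vectors $\dv I_i$.

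\begin{proposition}\label{prop:bricks}
Let $S_1,\dotsc,S_r$ be pairwise orthogonal bricks whose direct sum is faithful, and put $c_i=\dv S_i$. There are $p_i,\nu_i\in\Z^n$ such that, for all $i$ and $j$,
\begin{itemize}
\item[a.] $c_i=Cp_i-\nu_i$, with $|p_i|=O(\dim S_i)$ and $\nu_i$ bounded;
\item[b.] $(C+C^T)p_i$ is bounded;
\item[c.] $\omega_{ij}:=p_i\cdot c_j+p_j\cdot\nu_i$ is bounded.
\end{itemize}
\end{proposition}
\begin{proof}
Let $S$ be one of the bricks. Take a minimal projective presentation $P^1\to P^0$ and a minimal injective copresentation $I^0\to I^1$ of $S$. Denote syzygies and cosyzygies by $\Omega^{\pm1}$.

\emph{Claim 1: Let $N$ have bounded dimension. If $N$ embeds in a projective, then $\hom(S,N)$ is bounded. If $N$ is a quotient of an injective, then $\hom(N,S)$ is bounded.}

The regular module $A$ embeds in a sum of copies of the $S_j$. So a nonzero map $S\to A$ can be composed with some map $A\to S_j$ to give a nonzero map. By orthogonality the composite is an isomorphism, so $S$ is a summand of $A$. Thus either $\Hom(S,A)=0$ or $\dim S$ is bounded, and the first assertion holds in both cases. The second is dual.

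\emph{Claim 2: $\Omega^2S$ and $\Omega^{-2}S$ have bounded dimension.}

By Lemma \ref{lem:ext} and Claim 1,
\[
\hom(\Omega^2S,L_l)=\ext^2(S,L_l)=\ext^1(S,I_l/L_l)\leq\hom(I_l/L_l,S)+O(1)=O(1).
\]
Hence $\Omega^2S$ has a bounded number of generators. The other half is dual.

\emph{Claim 3: Let $g=[P^0]-[P^1]$, and let $h=[I^1]-[I^0]$ in the basis $[I_l]$. Then $g-h$ and $(C+C^T)g$ are bounded.}

We have $g_l=\hom(S,L_l)-\ext^1(S,L_l)$ and $h_l=\ext^1(L_l,S)-\hom(L_l,S)$. So $|g_l-h_l|\leq4$ by Lemma \ref{lem:simple}. Moreover
\[
Cg+\dv\Omega^2S=\dv S=-C^Th+\dv\Omega^{-2}S,
\]
and Claim 2 applies.

Now write $P^1=\bigoplus_l P_l\otimes V_l$. Each element of $P^1$ involves a subspace of bounded dimension in each $V_l$. By Claim 2 we can therefore write $P^1=P'\oplus P''$ with $\Omega^2S\subset P''$ and $\dim P''$ bounded. With $N=P''/\Omega^2S$ we obtain an exact sequence
\begin{equation}\label{eq:res}
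0\to P'\oplus N\to P^0\to S\to0 .
\end{equation}
Set $p=[P^0]-[P']$ and $\nu=\dv N$. Then (a) holds. Since $p-g$ is bounded, so are $p-h$ and $(C+C^T)p$. This proves (b).

For (c), use subscripts for the data attached to $S_i$ and $S_j$. Applying $\Hom(-,S_j)$ to \eqref{eq:res} gives
\[
\hom(S_i,S_j)-\ext^1(S_i,S_j)=p_i\cdot c_j-\hom(N_i,S_j).
\]
The left side is bounded, by Lemma \ref{lem:ext}. The map $\Hom(N_i,I^0_j)\to\Hom(N_i,I^1_j)$ has kernel $\Hom(N_i,S_j)$. Its cokernel has dimension at most
\[
\ext^1(N_i,S_j)+\hom(N_i,\Omega^{-2}S_j).
\]
The second term is bounded by Claim 2. The first is at most $\hom(S_j,N_i)+O(1)$ by Lemma \ref{lem:ext}, and this is bounded by Claim 1 because $N_i\subset P^0_i$. Therefore
\[
\hom(N_i,S_j)=-h_j\cdot\nu_i+O(1)=-p_j\cdot\nu_i+O(1),
\]
and (c) follows.
\end{proof}

\section{The Cone of Weights}\label{sec:cone}

\begin{theorem}\label{thm:normal}
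Let $\theta\in\Z^n$ be primitive. Suppose that the hyperplane $\theta^\perp\subset\Q^n$ is spanned by the dimension vectors of pairwise orthogonal bricks of dimension at most $d$. Then $|\theta|=O(d)$.
\end{theorem}
\begin{proof}
Choose $S_1,\dotsc,S_{n-1}$ among the bricks so that their dimension vectors $c_i$ form a basis of $\theta^\perp$. If some vertex lies outside all their supports, then $\pm\theta$ is a unit vector. Otherwise, replace $A$ by its quotient by the annihilator of $\bigoplus S_i$. This is a tame algebra with $n$ simple modules, and Proposition \ref{prop:bricks} applies.

Put $W=C+C^T$. Consider the following linear equations in the unknowns $t\in\Q^{n-1}$ and $y,z\in\Q^n$:
\begin{align}
C^Ty-\sum_it_i\nu_i&=Wz,\label{eq:one}\\
z\cdot Wp_j-y\cdot\nu_j+\sum_it_i\omega_{ij}&=0\qquad(1\leq j\leq n-1).\label{eq:two}
\end{align}
All the coefficients are bounded integers. By Cramer's rule, the space of solutions has a basis of bounded integer vectors.

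Put $x=y+\sum_it_ip_i$. Since $c_j=Cp_j-\nu_j$ and $p_i\cdot c_j=\omega_{ij}-p_j\cdot\nu_i$,
\[
x\cdot c_j=p_j\cdot\Big(C^Ty-\sum_it_i\nu_i\Big)-y\cdot\nu_j+\sum_it_i\omega_{ij}.
\]
So when \eqref{eq:one} holds, the equations \eqref{eq:two} say exactly that $x\in\Q\theta$.

We claim that some solution has $x=\theta$. Observe that $C\theta\in\theta^\perp+\im W$. Indeed, if $W\theta\neq0$, then $\im W\not\subset\theta^\perp$ and the sum is $\Q^n$. If $W\theta=0$, then $\theta\cdot C\theta=0$. Choose $t$ with $\sum t_ic_i-C\theta\in\im W$, and put $y=\theta-\sum t_ip_i$. Modulo $\im W$ we have
\[
C^Ty-\sum_it_i\nu_i\equiv-Cy-\sum_it_i\nu_i=\sum_it_ic_i-C\theta\equiv0 .
\]
Thus \eqref{eq:one} holds for some $z$, and the claim follows.

Consequently one of the bounded basis solutions has $x\neq0$. This $x$ is an integer multiple of $\theta$, and $|x|=O(d)$ because $|p_i|=O(d)$.
\end{proof}

\begin{example}
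Over the wild quiver $1\rightrightarrows2\leftleftarrows3$, take the indecomposable Kronecker modules of dimension vectors $(m,m+1,0)$ and $(0,m+2,m+1)$. Both are stable for the primitive weight
\[
\big((m+1)^2,\,-m(m+1),\,m(m+2)\big),
\]
whose size is quadratic in $m$.
\end{example}

We return to the component $\cC$. The set of dimension vectors of submodules of $M$ is constant on a dense open subset of $\cC$.

\begin{definition}
Let $\Sigma\subset\R^n$ be the cone of all $\theta$ such that $\theta\cdot\beta=0$ and $\theta(U)\leq0$ for all submodules $U$ of a general $M\in\cC$.
\end{definition}

This cone is rational and polyhedral. It contains no line, because all $\beta_i>0$. By Lemma \ref{lem:det}, the conditions $\theta\in\Sigma$, $D_\theta\neq0$ and $R_\theta\neq0$ on a weight are equivalent. The canonical summands of a weight in $\Sigma$ lie in $\Sigma$.

\begin{corollary}\label{cor:rays}
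Let $\theta$ be the primitive generator of an extremal ray of the intersection of $\Sigma$ with a closed orthant. Then $|\theta|=O(d)$.
\end{corollary}
\begin{proof}
The defining inequalities which are equalities at $\theta$ span $\theta^\perp$. They are given by submodules $U$ of a general $M$ with $\theta(U)=0$, and by simple modules $L_i$ with $\theta_i=0$. All these modules are $\theta$-semistable. Apply Theorem \ref{thm:normal} to their stable factors.
\end{proof}

\section{Semi-Invariant Functions in $k[\cC]$}\label{sec:functions}
Only band weights can produce weight spaces of dimension greater than one, so we study them first. For a band weight $a$ and a module $N$ with $a(N)=0$, let $F_N\in k[H_a]$ be the polynomial $X\mapsto\det X_N$.

\begin{lemma}\label{lem:band}
After shrinking $\cU_a$, the following hold for $X\in\cU_a$.
\begin{itemize}
\item[a.] $S_X$ is $a$-stable, and $\Ext^1(S_X,V)=0=\Ext^1(V,S_X)$ for every $a$-stable $V\not\cong S_X$.
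\item[b.] The orbit closure of $X$ is a hypersurface, with irreducible equation $G_X$. If $N$ is $a$-semistable, then
\[
F_N=F'\cdot G_{X_1}\cdots G_{X_m}.
\]
Here $S_{X_1},\dotsc,S_{X_m}$ are those stable factors of $N$ which are cokernels of elements of $\cU_a$, listed with multiplicity, and $F'$ has no zero on $\cU_a$.
\item[c.] Up to scalars, the $G_X$ are all but finitely many members of a pencil $\langle G_1,G_2\rangle$. The resulting morphism $\cU_a\to\PP^1$ is dominant and separable.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $\tau S_X\cong S_X$, we have $a(N)=\hom(S_X,N)-\hom(N,S_X)$ for all $N$. This vanishes for $N=S_X$. It is negative for $0\neq N\subsetneq S_X$, because $S_X$ is a brick. The vanishing of the extension groups follows from the Auslander--Reiten formulas and the orthogonality of stable modules.

(b) The orbit has codimension $\hom(S_X,\tau S_X)=1$. Up to scalars $F_N$ is multiplicative in exact sequences of semistable modules, so we may take $N$ stable. Then $F_N(X)=0$ if and only if $N\cong S_X$, and this happens on at most one orbit in $\cU_a$.

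It remains to see that $G_X$ divides $F_{S_X}$ only once. The kernel of $X_{S_X}$ is spanned by the surjection $\pi\colon P^+\to S_X$. So the derivative of $F_{S_X}$ at $X$ in a direction $X'$ is nonzero exactly when $\pi X'\notin\im X_{S_X}$. Such an $X'$ exists, since every map $P^-\to S_X$ factors through $\pi$.

(c) Each $G_X$ is a semi-invariant of $\Aut(P^-)\times\Aut(P^+)$, and its character determines its degree. The degree of $F_{S_X}$ does not depend on $X$, so only finitely many characters occur. Fix one which occurs for infinitely many orbits, and let $G_1,G_2$ be the equations of two of these orbits. On any other of them, $G_1/G_2$ has a constant value $\mu$. Its equation then divides $G_1-\mu G_2$, and is a scalar multiple of it for reasons of degree.

Thus infinitely many members of the pencil are irreducible. Reducibility is a closed condition, so all but finitely many members are irreducible and meet $\cU_a$. Each of these is some $G_X$. Every point lies on a member of the pencil, so only finitely many orbits in $\cU_a$ are missed. Remove them; this preserves (a) and (b). Finally, in characteristic $p$ the function $G_1/G_2$ is not a $p$-th power, which gives separability.
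\end{proof}

Suppose now that the band weight $a$ lies in $\Sigma$. As $M$ runs through the $a$-semistable points of $\cC$, the factor $F'$ of $F_M$ takes finitely many values up to scalars: its degree is at most that of $F_M$, and its irreducible factors define components of $H_a\setminus\cU_a$. One value $F^a$ is taken on a dense subset of $\cC$. Membership in a linear subspace is a closed condition, so for some $m_a\geq0$ and all $M\in\cC$,
\begin{equation}\label{eq:form}
F_M=F^a\cdot B^a_M,\qquad B^a_M=\sum_{i=0}^{m_a}b_{a,i}(M)\,G_1^iG_2^{m_a-i}.
\end{equation}
The functions $b_{a,i}$ span $D_a$. For general $M$, the binary form $B^a_M$ is a product of $m_a$ polynomials $G_X$ with $X\in\cU_a$.

\begin{definition}
Let $\cB$ be the set of band weights $a\in\Sigma$ with $m_a>0$.
\end{definition}

If $a\in\cB$, then $S_X$ has dimension at most $d$. Hence $|a|=O(d)$, and $\cB$ is finite. If $\theta\in\Sigma$ is indecomposable and not in $\cB$, then $\dim D_\theta=1$, either by \eqref{eq:form} or because $H_\theta$ has a dense orbit.

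\begin{lemma}\label{lem:family}
There is a module $M'$ such that, for $\mathbf X=(X_{a,j})$ in $\Xi=\prod_{a\in\cB}\cU_a^{m_a}$, the module
\[
M_{\mathbf X}=M'\oplus\bigoplus_{a\in\cB}\bigoplus_{j=1}^{m_a}S_{X_{a,j}}
\]
lies in $\cC$. For each weight $\theta\in\Sigma$, a general $M_{\mathbf X}$ is $\theta$-semistable. The rational map $\Xi\dashrightarrow\prod_{a\in\cB}\PP^{m_a}$ given by the functions $b_{a,i}$ is dominant and separable.
\end{lemma}
\begin{proof}
Take a general $M\in\cC$. It lies on no other component, and it is semistable for every weight in $\Sigma$. For each $a\in\cB$, exactly $m_a$ of its $a$-stable factors have the form $S_X$ with $X\in\cU_a$. By Lemma \ref{lem:band}(a), an indecomposable summand of $M$ has either all or none of its $a$-stable factors of this form. Let $M_a$ be the sum of the summands of the first kind.

Suppose that a summand $N$ belongs to both $M_a$ and $M_{a'}$. Its $a'$-stable factors $S_Y$ have dimension vector proportional to $\dv N$. So they are $a$-semistable, and are filtered by modules $S_X$ with $X\in\cU_a$. By symmetry $\dim S_X=\dim S_Y$. Hence $S_Y\cong S_X$ for some $X$, and $a=a'$. We can therefore write $M=M'\oplus\bigoplus_aM_a$.

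Let $Z_a\subset H_{m_aa}$ be the open set on which the cokernel has minimal dimension. By (P1) and (P2), the orbits of direct sums of $m_a$ elements of $\cU_a$ are dense in $Z_a$. By the horseshoe lemma, $M_a$ is the cokernel of an element of $H_{m_aa}$. This element lies in $Z_a$, since $\dim M_a=m_a\dim S_X$. The modules isomorphic to $M'\oplus\bigoplus_a\coker Y_a$ with $Y_a\in Z_a$ form an irreducible subset of $\Rep_A(\beta)$ containing $M$. This subset must lie in $\cC$, and the orbits of the $M_{\mathbf X}$ are dense in it. As semistability is an open condition, the first two assertions follow.

For general $\mathbf X$, the form $B^a_{M_{\mathbf X}}$ is nonzero and divisible by $\prod_jG_{X_{a,j}}$, so it is proportional to this product. The last assertion now follows from Lemma \ref{lem:band}(c), since the multiplication map $(\PP^1)^m\to\PP^m$ on binary forms is dominant and separable.
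\end{proof}

\begin{lemma}\label{lem:face}
Let $a\in\cB$, and let $\theta\in\Sigma$ be a weight. Then $e(\theta,a)=e(a,\theta)=0$. Moreover, $a$ is a canonical summand of $\theta$ if and only if $a$ lies in the smallest face of $\Sigma$ containing $\theta$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:family} and \ref{lem:det}(b), the map $Y_{S_X}$ is bijective for some $Y\in H_\theta$ and $X\in\cU_a$. Its cokernel is $E(Y,X)$. Its kernel is $\Hom(\coker Y,\tau S_X)$, which is dual to $E(X,Y)$. This proves the first assertion.

If $a$ is a summand of $\theta$, then $\theta-a\in\Sigma$, so $a$ lies in the face. Conversely, if $a$ lies in the face, then $N\theta-a\in\Sigma$ for some $N>0$. Apply the first assertion to the summands of $N\theta-a$. By (P1), $a$ is a summand of $N\theta$, and hence of $\theta$.
\end{proof}

Let $\Sigma_0$ be the union of the faces of $\Sigma$ which contain no element of $\cB$. By Lemma \ref{lem:face} and (P1), each weight in $\Sigma$ has a unique expression
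\begin{equation}\label{eq:dec}
\theta=\theta_0+\sum_{a\in\cB}l_aa,\qquad\theta_0\in\Sigma_0\cap\Z^n,\quad l_a\in\Z_{\geq0},
\end{equation}
where $l_a$ is the multiplicity of $a$ in the canonical decomposition of $\theta$. In particular $|\theta|=|\theta_0|+\sum l_a|a|$. By Lemma \ref{lem:det}(c), the space $D_{\theta_0}$ is spanned by a single function $f_{\theta_0}$.

\begin{proposition}\label{prop:basis}
For $\theta$ as in \eqref{eq:dec} we have $R_\theta=D_\theta$. A basis of this space is formed by the products of $f_{\theta_0}$ with the monomials that have degree $l_a$ in $b_{a,0},\dotsc,b_{a,m_a}$ for each $a\in\cB$.
\end{proposition}
\begin{proof}
These products span $D_\theta$ by Lemma \ref{lem:det}(c). They are independent because the map in Lemma \ref{lem:family} is dominant. In characteristic zero we are done, by Lemma \ref{lem:det}(a).

In characteristic $p$, let $f\in R_\theta$. Then $f^q=f_{\theta_0}^q\,h(b)$, where $h$ is a polynomial of degree $ql_a$ in the variables $b_{a,i}$ for each $a$. Pull back to a dense open subset of $\Xi$ over which bases of the $M_{\mathbf X}$ can be chosen algebraically. The function $f_{\theta_0}$ stays nonzero, by Lemmas \ref{lem:family} and \ref{lem:det}(b). So $h(b)/\prod_ab_{a,0}^{ql_a}$ is a $q$-th power in $k(\Xi)$. By separability it is a $q$-th power in the function field of $\prod\PP^{m_a}$. Hence $h=h_0^q$ for a polynomial $h_0$ of multidegree $(l_a)$, and $f=f_{\theta_0}h_0(b)\in D_\theta$.
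\end{proof}

\section{Generators and Relations}\label{sec:presentation}
The orthants cut $\Sigma$ into the domains of linearity of the convex function $|\theta|$. Choose a regular simplicial refinement $\Delta$ of this subdivision without new rays; see \cite{DRS}. Regularity provides a function $\varphi$ on $\Sigma$, linear on each cone of $\Delta$, such that $\varphi(\sum\theta_s)<\sum\varphi(\theta_s)$ unless the $\theta_s$ lie in a common cone. The set $\Sigma_0$ is a union of cones of $\Delta$.

\begin{definition}
Let $\Gamma$ be the following set of weights. For each cone of $\Delta$ contained in $\Sigma_0$, take its primitive ray generators $w_j$ and the nonzero lattice points $\sum s_jw_j$ with $0\leq s_j<1$. Let $\mathcal P$ be the polynomial ring in variables $x_{a,i}$ $(a\in\cB,\ 0\leq i\leq m_a)$ and $y_\gamma$ $(\gamma\in\Gamma)$. Map it to $R$ by $x_{a,i}\mapsto b_{a,i}$ and $y_\gamma\mapsto f_\gamma$.
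\end{definition}

Given a weight $\theta_0\in\Sigma_0$, take the smallest cone of $\Delta$ containing it. Separating integer and fractional parts, write $\theta_0=\gamma+\sum k_jw_j$, and put $y^{\theta_0}=y_\gamma\prod y_{w_j}^{k_j}$, with $y_0=1$. A \emph{standard monomial} is the product of some $y^{\theta_0}$ with a monomial in the $x_{a,i}$. By Proposition \ref{prop:basis}, the standard monomials map to a basis of $R$. So every monomial $\mu\in\mathcal P$ has the same image as a unique linear combination $\operatorname{st}(\mu)$ of standard monomials of the same weight.

\begin{proposition}\label{prop:relations}
The kernel of $\mathcal P\to R$ is generated by the elements $\mu-\operatorname{st}(\mu)$, where $\mu$ is a product of at most $n+1$ variables $y_\gamma$.
\end{proposition}
\begin{proof}
Let $J$ be the ideal generated by these elements. It suffices to show that every monomial $\mu$ lies in the span of the standard monomials modulo $J$. We use induction on the weight, ordered by a linear form which is positive on $\Sigma\setminus\{0\}$. If some $x_{a,i}$ divides $\mu$, the inductive hypothesis applies to $\mu/x_{a,i}$, and we are done.

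So let $\mu=\prod y_{\gamma_s}$. There are finitely many such monomials of a given weight. We order them first by $\sum\varphi(\gamma_s)$, and then by the number of $\gamma_s$ which are not ray generators, and use a second induction. Consider the set of all rays of the smallest cones containing the $\gamma_s$.

\emph{Case 1: These rays do not span a cone of $\Delta$ contained in $\Sigma_0$.} Since $\Delta$ is simplicial, some $n+1$ or fewer of them already fail to do so. They come from a divisor $\mu'$ of $\mu$ with at most $n+1$ factors. Let $\theta'$ be the weight of $\mu'$, and replace $\mu'$ by $\operatorname{st}(\mu')$. If $\theta'\notin\Sigma_0$, every resulting term is divisible by some $x_{a,i}$.

Suppose that $\theta'\in\Sigma_0$. Then the factors of $\mu'$ do not lie in a common cone. Otherwise the smallest such cone would contain $\theta'$ in its relative interior, and so would lie in $\Sigma_0$. Now $\operatorname{st}(\mu')$ is a multiple of $y^{\theta'}$, so the replacement lowers $\sum\varphi(\gamma_s)$.

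\emph{Case 2: The rays span a cone contained in $\Sigma_0$.} If at most one $\gamma_s$ is not a ray generator, then $\mu$ is standard. Otherwise, replace the product of two such factors by its standard form. This preserves $\sum\varphi(\gamma_s)$ and lowers the number of such factors.
\end{proof}

\section{Degree Bounds}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define the \emph{height} of a monomial in $\mathcal P$ to be the sum of the numbers $|\theta|$ over the weights $\theta$ of its factors. Each variable has height $O(d)$. For $x_{a,i}$ this was noted after the definition of $\cB$, and for $y_\gamma$ it follows from Corollary \ref{cor:rays}. A standard monomial of weight $\theta$ has height $|\theta|$, by the remark after \eqref{eq:dec} and because each cone of $\Delta$ lies in an orthant. Hence every monomial in the relations of Proposition \ref{prop:relations} has height $O(d)$.

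For $X\in H_\theta$, the matrix $X_M$ has size at most $|\theta|d$, and its entries have degree less than $\dim A$. So every element of $R_\theta=D_\theta$ has degree at most $|\theta|d\dim A$. Thus the generators and the relations have degree $O(d^2)$.
\end{proof}

From now on $A$ need not be tame. The torus of scalar matrices at the vertices acts on $R_\theta$ with exponents $-\theta_i\beta_i$. It acts on each matrix entry with exponents of total absolute value at most $2$. So a nonzero element of $R_\theta$ of degree at most $D$ satisfies
\begin{equation}\label{eq:lower}
2D\geq\sum_i|\theta_i|\beta_i .
\end{equation}

\begin{example}
For the Kronecker quiver and $\beta=(m,m+1)$, a general representation is stable for the weight $(m+1,-m)$. Every weight that occurs is a multiple of this one. By \eqref{eq:lower}, nonconstant semi-invariants have degree at least $m(m+1)$. So the exponents in Theorem \ref{thm:main} are optimal.
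\end{example}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Let $\langle\,,\rangle$ be the Euler form of $Q$, let $(\,,)$ be its symmetrization, and let $\varepsilon_i$ be the unit vectors. Since $Q$ is wild, there is a positive integer vector $c_0$ with $(c_0,\varepsilon_i)<0$ for all $i$ \cite{Ka}. Let $U$ be a sufficiently narrow open cone around $c_0$. For $c\in U$, put $\theta_c=(\langle c,-\rangle-\langle-,c\rangle)/|c|$. Up to scaling, this is Schofield's canonical weight \cite{Sc}.

\emph{Claim 1: If $\theta$ is close enough to $\theta_{c_0}$, and $c\in U\cap\theta^\perp$ is integral, then a general representation of dimension vector $c$ is $\theta$-stable.}

Write $e=(t_ic_i)_i$ with $0\leq t_i\leq1$. As in \cite{Ka},
\[
(e,c-e)=\sum_ic_i(c,\varepsilon_i)t_i(1-t_i)+\sum_{i<j}(\varepsilon_i,\varepsilon_j)c_ic_j(t_i-t_j)^2 .
\]
All terms are nonpositive. Since $Q$ is connected, the sum vanishes only at $e=0$ and $e=c$, and the first sum decreases linearly away from these two points. By compactness there is $\delta>0$, independent of $c\in U$, with
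\[
(e,c-e)\leq-\delta|c|\min(|e|,|c-e|).
\]
If a general representation has a subrepresentation of dimension vector $e$, then $\langle e,c-e\rangle\geq0$ \cite{Sc}. Hence
\[
|c|\,\theta_c(e)=(e,c-e)-2\langle e,c-e\rangle\leq-\delta|c|\min(|e|,|c-e|).
\]
The linear form $\theta-\theta_c$ vanishes at $c$. Its coordinates are smaller than $\delta$ in absolute value if $U$ is narrow and $\theta$ is close to $\theta_{c_0}$. So $\theta(e)<0$ for $e\neq0,c$, which proves the claim.

In particular, every integral $c\in U$ is the dimension vector of an indecomposable module. This module is regular, because $(c,c)<0$. For an indecomposable preprojective $V$, the nonzero forms $\langle\dv V,-\rangle$ and $-\langle-,\dv V\rangle$ are therefore nonnegative on $U$. As $U$ is open, they are positive there. Thus $\theta_{c_0}(V)<0$.

\emph{Claim 2: For all large $N$ there are a primitive weight $\theta_N$ and $\theta_N$-stable regular modules $S_1,\dotsc,S_{n-1}$ with independent dimension vectors, such that $|\theta_N|$ has order $N^{n-1}$ and each $\dim S_j$ has order $N$. The direction of $\theta_N$ tends to that of $\theta_{c_0}$.}

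Choose a basis $u_1,\dotsc,u_n$ of the lattice of weights such that $u_n$ is a positive multiple of $\theta_{c_0}$. Let $u_i^*$ be the dual basis. Choose $n-1$ independent integer vectors $\sum_{i<n}\gamma_{ji}u_i^*$ in $U\cap\theta_{c_0}^\perp$; this set is nonempty because it contains $c_0$. Put
\[
\theta_N=\sum_{i=1}^nN^{i-1}u_i,\qquad c_j=\sum_{i<n}\gamma_{ji}(Nu_i^*-u_{i+1}^*).
\]
Then $\theta_N\cdot c_j=0$. For large $N$ the $c_j$ are independent and lie in $U$, and Claim 1 supplies the modules $S_j$.

Now let $A$ be the endomorphism algebra of the preprojective tilting module $T=\bigoplus T_i$. We use standard tilting theory \cite[Chapters VI and VIII]{ASS}. The map $\Phi(c)=(\langle\dv T_i,c\rangle)_i$ is an automorphism of $\Z^n$. It sends $\dv V$ to $\dv\Hom(T,V)$ whenever $V$ is generated by $T$, and in particular when $V$ is regular. Put $\theta'=\theta_N\circ\Phi^{-1}$.

Every submodule of $\Hom(T,S_j)$ has the form $\Hom(T,V)$, where $V$ is generated by $T$ and the inclusion comes from a map $u\colon V\to S_j$ with $\Hom(T,\ker u)=0$. Only finitely many indecomposables receive no nonzero map from $T$, and they are preprojective. So for large $N$ we have
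\[
\theta'(\Hom(T,V))=\theta_N(\ker u)+\theta_N(\im u)\leq0 .
\]
Thus $M=\bigoplus_j\Hom(T,S_j)$ is $\theta'$-semistable. All coordinates of $\beta=\dv M$ have order $N$, since the forms $\langle\dv T_i,-\rangle$ are positive on $U$.

Let $\cC$ be a component containing $M$, and suppose that $R$ is generated in degree at most $D$. Passing to weight components, we may take the generators homogeneous. By King's criterion, some generator of nonzero weight $\eta$ does not vanish at $M$. Rescaling a summand of $M$ fixes $M$, so $\eta$ vanishes on each $\Hom(T,S_j)$. Hence $\eta$ is a nonzero multiple of the primitive weight $\theta'$. By \eqref{eq:lower}, $D$ has order at least $N^{n-1}\cdot N$, while $|\beta|$ has order $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
Theorem \ref{thm:main} gives one implication, and Theorem \ref{thm:wild} gives the converse for path algebras. A strongly simply connected algebra $A$ which is not tame has a convex hypercritical subcategory $B$ \cite[Corollary 1]{BPS}. By definition, $B$ is the endomorphism algebra of a preprojective tilting module over a minimal wild tree, and such a tree has more than three vertices. For $\beta$ supported on $B$ we have $\Rep_A(\beta)=\Rep_B(\beta)$, so Theorem \ref{thm:wild} applies again.
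\end{proof}

\end{document}
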